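\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proj}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ddb}{\partial\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf The Jump Loci of Bott-Chern Cohomology and of the $\ddb$-Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We determine which germs of sets are jump loci of Bott-Chern or Aeppli numbers in holomorphic families of compact complex manifolds. They are exactly the germs $\{\|f\|=\|g\|\}$, where $f$ and $g$ are holomorphic maps to finite-dimensional Hermitian spaces. All of them occur with constant Hodge numbers and with fibres of dimension $9$. This sharpens the recent theorem that these loci are real analytic, and it excludes some smooth real analytic hypersurfaces. We also show that the $\ddb$-property is not open in the analytic Zariski topology, even the countable one. Indeed, we construct a family of threefolds over a disc, with constant Hodge numbers, in which this property fails precisely along the real axis.}

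\section{Introduction}

By a {\it family} $(X_t)_{t\in B}$ we mean the fibres of a proper holomorphic submersion $\pi:{\cal X}\to B$ of complex manifolds. The fibres are assumed connected.

\vspace{1ex}

(I)\, The {\bf Hodge numbers} of a family are governed by Grauert's direct image theorem, which makes every set $\{t\mid h^{p,q}_{\bar\partial}(X_t)\geq l\}$ complex analytic. Hence these numbers are locally constant outside a nowhere dense complex analytic subset of $B$.

\vspace{1ex}

(II)\, The {\bf Bott-Chern} and {\bf Aeppli} groups
$$H_{BC}=\frac{\ker\partial\cap\ker\bar\partial}{\operatorname{im}\ddb},\qquad H_A=\frac{\ker\ddb}{\operatorname{im}\partial+\operatorname{im}\bar\partial}$$
are not cohomology groups of coherent sheaves. Their dimensions are upper semicontinuous, and $h_A^{p,q}=h_{BC}^{n-p,n-q}$ on an $n$-fold [Sch07]. It is therefore enough to study the closed sets
$$\Sigma^{p,q}_l:=\{t\in B\mid h^{p,q}_{BC}(X_t)\geq l\},$$
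called the {\bf Bott-Chern jump loci}. Angella's computation for the deformations of the Iwasawa manifold [Ang13] already leads to equations involving both $t$ and $\bar t$. It was proved very recently in [RA26] that the jump loci are always {\it real analytic}. The problem we solve here is to find the exact counterpart of Grauert's theorem, that is, to decide which real analytic sets occur.

\vspace{1ex}

(III)\, A compact complex manifold is a {\bf $\ddb$-manifold} if the natural map $H_{BC}\to H_A$ is injective [DGMS75]. This property is open in families [Voi02, AT13]. It is not closed: in the examples of [AK17] and [FOU15] it holds on a punctured disc and fails at the centre. The set
$$\Sigma_{\ddb}:=\{t\in B\mid X_t\mbox{ is not a }\ddb\mbox{-manifold}\}$$
is known to be real analytic (see [RA26], and compare [Fri19]). One may ask whether it is complex analytic, or at least a countable union of complex analytic sets. For the K\"ahler property, the corresponding question goes back to Demailly and P\u aun [DP04].

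\subsection{Characterisation of the jump loci}

\begin{Def}
A subset $\Sigma$ of a complex manifold $B$ is {\bf of quadric type} if every point of $B$ has a neighbourhood $U$ with holomorphic maps $f:U\to\C^a$ and $g:U\to\C^b$ such that
$$\Sigma\cap U=\{t\in U\mid\|f(t)\|=\|g(t)\|\}.$$
\end{Def}

Complex analytic sets and real algebraic sets are of quadric type (Lemma \ref{Lem:quadric}). Our main result is the following.

\begin{The}\label{The:main}
For a germ of subset $\Sigma\subset(\C^m,0)$ containing $0$, the following properties are equivalent.
\begin{enumerate}
\item[(A)] $\Sigma$ is the germ of a {\bf Bott-Chern jump locus} of a family over a neighbourhood of $0$.
\item[(B)] $\Sigma$ is {\bf of quadric type}.
\item[(C)] $\Sigma$ is the germ of some $\Sigma^{2,2}_l$ for a family with constant Hodge numbers.
\item[(D)] $\Sigma$ is the germ of some $\Sigma^{4,3}_l$ for a family of {\bf $9$-dimensional} manifolds with constant Hodge numbers.
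\end{enumerate}
\end{The}

Property (B) is strictly stronger than real analyticity. We check in the Appendix that the hypersurface $\{\Re w=\Gamma(1+\Re z)-1\}\subset(\C^2,0)$, where $\Gamma$ is Euler's function, is not of quadric type. So it is never a jump locus.

\subsection{The $\ddb$-property}

The question in (III) has a negative answer.

\begin{The}\label{The:ddbar}
(i)\, In every family, $\Sigma_{\ddb}$ is of quadric type.

(ii)\, There is a family of compact complex {\bf threefolds} over a disc centred at $0\in\C$ such that
$$X_t\mbox{ is a }\ddb\mbox{-manifold}\iff\Im t\neq0.$$
Its Hodge numbers are constant, and the Fr\"olicher spectral sequence of every fibre degenerates at $E_1$.
\end{The}

Dimension three is optimal, since a surface is a $\ddb$-manifold exactly when $b_1$ is even. We do not know whether every germ of quadric type is of the form $\Sigma_{\ddb}$, and we do not claim that the dimension in (D) is the least possible.

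\section{Jump loci are of quadric type}

\begin{Lem}\label{Lem:quadric}
(i)\, Let $M(t)$ be a matrix each of whose entries is holomorphic or antiholomorphic in $t$. Then $\{\operatorname{rk}M(t)\leq r\}$ is of quadric type. So is the preimage of a real algebraic subset of $\C^N$ under a holomorphic map.

(ii)\, A germ of quadric type through $0$ has an equation
\begin{equation}\label{eqn:normal}
\Re c+\sum_{i=1}^N\varepsilon_i(\Re h_i)^2=0,
\end{equation}
where $\varepsilon_i=\pm1$ and $c,h_1,\dots,h_N$ are holomorphic and vanish at $0$.
\end{Lem}

\noindent{\it Proof.} (i)\, Adding the squared moduli of the minors, or of the defining polynomials, gives one real equation $P(h,\bar h)=0$ with $P$ polynomial and $h$ holomorphic. Its left side is a Hermitian form in finitely many monomials in $h$. Diagonalising this form turns it into $\|f\|^2-\|g\|^2$.

(ii)\, Write $\|f\|^2-\|g\|^2=\sum\varepsilon_i|a_i+h_i|^2$ with $a_i\in\C$ and $h_i(0)=0$. Then $\sum\varepsilon_i|a_i|^2=0$. As $|h|^2=2(\Re h)^2-\Re(h^2)$, this function is twice the left side of (\ref{eqn:normal}) for $c=\sum\varepsilon_i(\bar a_ih_i-h_i^2/2)$. \hfill$\Box$

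\vspace{2ex}

Let $\Omega^{<p}$ be the holomorphic De Rham complex ${\cal O}\to\dots\to\Omega^{p-1}$ of a compact complex manifold $X$. The kernel of $H^j(X,\C)\to\HH^j(X,\Omega^{<p})$ is the term $F^pH^j$ of the {\it Hodge filtration}. It consists of the classes of closed forms all of whose components have holomorphic degree at least $p$. We put
$$d^j_{p,q}:=\dim\big(F^pH^j\cap\overline{F^qH^j}\big),\qquad k^j_p:=\dim\HH^j(X,\Omega^{<p}).$$
By [Sch07, \S4], $H^{p,q}_{BC}(X)$ is the hypercohomology in degree $p+q$ of the complex $\C\to\Omega^{<p}\oplus\overline{\Omega^{<q}}$, with $\C$ placed in degree $0$. Consider the natural maps
$$r_j:H^j(X,\C)\longrightarrow\HH^j(X,\Omega^{<p})\oplus\overline{\HH^j(X,\Omega^{<q})}.$$
The long exact sequence gives, with $s=p+q$,
\begin{equation}\label{eqn:BC}
h^{p,q}_{BC}=\dim\ker r_s+\dim\operatorname{coker}r_{s-1}
=d^s_{p,q}+d^{s-1}_{p,q}+k_p^{s-1}+k_q^{s-1}-b_{s-1}.
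\end{equation}

\begin{Prop}\label{Prop:quadric}
In every family, the sets $\Sigma^{p,q}_l$ and $\Sigma_{\ddb}$ are of quadric type.
\end{Prop}

\noindent{\it Proof.} The statement is local on $B$, so we identify all the $H^\bullet(X_t,\C)$ with one graded space $H^\bullet$. By Grauert's theorem [BS76, Chapter III], $R\pi_*\Omega^j_{{\cal X}/B}$ is locally a bounded complex of free ${\cal O}_B$-modules of finite rank, compatibly with base change. The complex $\Omega^{<p}_{{\cal X}/B}$ has $\pi^{-1}{\cal O}_B$-linear differentials and is filtered by these sheaves, so its direct image has the same property. We thus get a finite complex $K_p^\bullet(t)$ of fixed vector spaces, with holomorphic differentials, that computes $\HH^\bullet(X_t,\Omega^{<p})$ for every $t$.

Each element of $H^j$ defines a section of $R^j\pi_*\Omega^{<p}_{{\cal X}/B}$. After shrinking $B$, we lift the sections coming from a basis to cocycles. This gives a holomorphic family of chain maps $H^\bullet\to K_p^\bullet(t)$ inducing the natural maps in cohomology. Conjugating the one with index $q$, we obtain a chain map
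$$H^\bullet\longrightarrow K_p^\bullet(t)\oplus\overline{K_q^\bullet(t)}$$
that induces the maps $r_j$. By (\ref{eqn:BC}), $h^{p,q}_{BC}(X_t)$ is the dimension of one cohomology group of its cone. So it equals a constant minus $\operatorname{rk}M_{p,q}(t)$, where $M_{p,q}$ is the direct sum of two consecutive differentials of the cone. Every entry of $M_{p,q}$ is holomorphic or antiholomorphic, and Lemma \ref{Lem:quadric} applies.

By [AT13], one always has $\sum_{p+q=j}(h_{BC}^{p,q}+h_A^{p,q})\geq2b_j$, and equality for all $j$ characterises $\ddb$-manifolds. By duality, $\Sigma_{\ddb}$ is therefore the set where $\sum_{p,q}h^{p,q}_{BC}>\sum_jb_j$. This is an upper bound on the rank of $\bigoplus M_{p,q}(t)$, so the lemma applies again. \hfill$\Box$

\vspace{2ex}

This proves (A)$\Rightarrow$(B) in Theorem \ref{The:main} and (i) of Theorem \ref{The:ddbar}. The next lemma will spare us the computation of all the terms of (\ref{eqn:BC}) in our examples.

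\begin{Lem}\label{Lem:generic}
Let $W$ be a non-empty, locally closed, $C^\infty$ real hypersurface in $B$.

(i)\, If $W$ lies in a nowhere dense real analytic set $\Sigma$, then near some point of $W$ we have $\Sigma=W$, and $W$ is a real analytic submanifold there.

(ii)\, Suppose that, in a family over $B$, the number $d^{p+q-1}_{p,q}(X_t)$ equals $\delta$ on a dense open set and is greater than $\delta$ on $W$. Then, near some point of $W$, the Hodge numbers are constant and $W=\Sigma^{p,q}_l$ for some $l$.
\end{Lem}

\noindent{\it Proof.} (i)\, Write locally $\Sigma=\{r=0\}$ with $r$ real analytic, and $W=\{x=0\}$ with $dx\neq0$. Choose a point of $W$ where the vanishing order $e$ of $r$ is least. The order is then $e$ at all nearby points of $W$, so $r=x^eu$ with $u$ smooth and non-zero. Hence $\Sigma=W$ nearby. Some derivative of $r$ of order $e-1$ vanishes on $W$ and has non-zero differential, so $W$ is real analytic.

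(ii)\, Outside a nowhere dense complex analytic set, the Hodge numbers and the $k^j_p$ are locally constant and the $F^pH^j$ form holomorphic subbundles. This set cannot contain $W$, so we may work in a ball that avoids it and meets $W$. There, $d^{p+q}_{p,q}$ is the corank of a real analytic matrix, so it takes its minimum on a dense open set. By (\ref{eqn:BC}), $h^{p,q}_{BC}$ has a constant value $l-1$ on a dense open set and is at least $l$ on $W$. We apply (i) to $\Sigma^{p,q}_l$. \hfill$\Box$

\section{Realisation of all the germs of quadric type}

We write $d^c=i(\bar\partial-\partial)$. Thus $2\partial f=df+i\,d^cf$ and $d(2\partial f)=i\,dd^cf$ for a function $f$.

\subsection{The Hodge filtration of a bundle of Hopf surfaces}

Let $Y$ be a compact complex manifold and let $g_1,\dots,g_k:Y\to\Proj^1$ be holomorphic maps. We denote by $w_j$ the pullback under $g_j$ of the Fubini-Study form $dd^c\log\|x\|$, as well as its class. Note that $w_j\wedge w_j=0$.

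For $z=(z_1,\dots,z_k)\in H^1(Y,\C)^k$, let $L_j$ be the quotient of $\widetilde Y\times\C$ by the action $\gamma(y,u)=(\gamma y,e^{z_j(\gamma)}u)$ of $\pi_1(Y)$. Put
$$V_j:=\big(L_j\otimes g_j^*{\cal O}(1)\big)\oplus g_j^*{\cal O}(-1).$$
Removing the zero section of $V_j$ and dividing by the homothety of ratio $2$ gives a bundle of Hopf surfaces over $Y$. Let $X_z$ be the fibre product of these $k$ bundles. The $X_z$ form a family over $H^1(Y,\C)^k$, of dimension $\dim Y+2k$. Set
$$\alpha_j:=\Re z_j\in H^1(Y,\R).$$

\begin{Prop}\label{Prop:filtration}
There are real classes $\chi_j\in H^1(X_z)$ and $\xi_j\in H^3(X_z)$ whose products $\chi_J\xi_I$, for $I,J\subset\{1,\dots,k\}$, form a basis of $H^\bullet(X_z)$ over $H^\bullet(Y)$, and such that
$$F^pH^\bullet(X_z)=\bigoplus_{I,J}F^{p-2|I|}H^\bullet(Y)\cdot\chi_J\eta_I,\qquad\mbox{where }\ \eta_j:=\xi_j-i\,w_j\alpha_j.$$
\end{Prop}

\noindent{\it Proof.} We first work on one of the $k$ bundles and drop the index $j$.

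\vspace{1ex}

$\bullet$ {\it Construction of $\eta$.} Choose a smooth function $\varphi$ on $\widetilde Y$ with $\varphi\circ\gamma=\varphi+\Re z(\gamma)$, so that $d\varphi$ represents $\alpha$. Give $L$ the norm $|u|e^{-\varphi}$ and ${\cal O}(\pm1)$ their standard norms. For $(u,v)\in V\setminus0$, put
$$\tau=\log\|(u,v)\|,\qquad\ell=\log\|u\|-\tau,\qquad\ell'=\log\|v\|-\tau.$$
The functions $\ell,\ell'$ and the form $d\tau$ descend to the Hopf bundle. Let $\chi$ be the class of $d\tau$. The $(1,0)$-forms $\theta=2\partial\ell$ and $\theta'=2\partial\ell'$ have poles along the disjoint divisors $\{u=0\}$ and $\{v=0\}$. Off these divisors,
$$d\theta=-i\big(w+dd^c(\varphi+\tau)\big),\qquad d\theta'=i\big(w-dd^c\tau\big),$$
and we use the same symbols for the smooth extensions of these $(1,1)$-forms.

Choose a smooth real function $\rho$ equal to $0$ near $\{u=0\}$ and to $1$ near $\{v=0\}$. Put
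$$\psi(\theta,\theta'):=d\rho\wedge\theta\wedge\theta'+(\rho-1)\,d\theta\wedge\theta'-\rho\,\theta\wedge d\theta'.$$
This is the usual transgression form for the product of the classes of two disjoint divisors. It is smooth everywhere and equals $d(\rho\,\theta\wedge\theta')-d\theta\wedge\theta'$ off the divisors. Since $w^2=0$,
$$d\psi(\theta,\theta')=-d\theta\wedge d\theta'=-w\wedge dd^c\varphi+dd^c(\varphi+\tau)\wedge dd^c\tau.$$
It follows that
$$\Psi:=\psi(\theta,\theta')-2i\,w\wedge\partial\varphi+2i\,dd^c(\varphi+\tau)\wedge\partial\tau$$
is closed. Its components have types $(3,0)$ and $(2,1)$, so $\eta:=[\Psi]\in F^2H^3$.

\vspace{1ex}

$\bullet$ {\it The imaginary part of $\eta$.} The expression $\psi$ is real and bilinear in its two arguments. Hence $\Im\psi(\theta,\theta')=\psi(d\ell,d^c\ell')+\psi(d^c\ell,d\ell')$, and
\begin{align*}
\psi(d\ell,d^c\ell')&=-d\big(\ell\,(d\rho\wedge d^c\ell'+\rho\,dd^c\ell')\big),\\
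\psi(d^c\ell,d\ell')&=d\big(\ell'\,(d\rho\wedge d^c\ell+(\rho-1)\,dd^c\ell)\big).
\end{align*}
Both primitives are globally smooth, by the choice of $\rho$. The other two terms of $\Psi$ have imaginary part $-w\wedge d\varphi+d\big(d^c(\varphi+\tau)\wedge d\tau\big)$. Thus $\Im\eta=-w\alpha$. We put $\xi:=\Re\eta$.

\vspace{1ex}

$\bullet$ {\it Restriction to a fibre.} On a fibre, $\theta=du/u-2\partial\tau$ and $\theta'=dv/v-2\partial\tau$. Off $\{v=0\}$ we get
$$\Psi=d\Big(\rho\,\theta\wedge\theta'+2\partial\tau\wedge\frac{dv}v\Big).$$
Near $\{v=0\}$, this primitive is $(du/u)\wedge(dv/v)$ plus a smooth form. By Stokes, the integral of $\Psi$ over the sphere $\{\tau=0\}$ is $\pm4\pi^2$. So $1,\chi,\xi,\chi\xi$ restrict to a basis of the cohomology of the Hopf surface. By the Leray-Hirsch theorem, both the $\chi_J\xi_I$ and the $\chi_J\eta_I$ are bases of $H^\bullet(X_z)$ over $H^\bullet(Y)$.

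\vspace{1ex}

$\bullet$ {\it The filtration.} Let $G^p$ be the direct sum in the statement. The Hodge filtration is multiplicative, so $G^p\subset F^pH^\bullet(X_z)$. On any compact complex $n$-fold, Serre duality holds on every page of the Fr\"olicher spectral sequence [PSU21, \S2]. On the last page it gives
$$\dim F^pH^\bullet+\dim F^{n+1-p}H^\bullet=\dim H^\bullet.$$
Applying this to $Y$ and pairing each $(I,J)$ with its complement, we find $\dim G^p+\dim G^{n+1-p}=\dim H^\bullet(X_z)$ for $n=\dim X_z$. Applying it to $X_z$ then shows that all the inclusions $G^p\subset F^p$ are equalities. \hfill$\Box$

\subsection{Proof of Theorem \ref{The:main}}

Both (C) and (D) trivially imply (A), so it remains to deduce them from (B). Let $\Sigma$ have the equation (\ref{eqn:normal}) and fix $g\geq2$ with $2g-1\geq N$.

Let $M$ be the product of a closed hyperbolic surface $S_g$ of genus $g$ and the unit sphere $S^2$. It is conformally flat, so its twistor space $Z$ is a compact complex threefold. We have $H^1(Z)=H^1(S_g)$, and we need two further facts.

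\vspace{1ex}

(a)\, $F^1H^1(Z)=0$ and $F^2H^2(Z)=0$. Indeed, $TZ$ restricts to ${\cal O}(2)\oplus{\cal O}(1)^{\oplus 2}$ on each twistor line, so $Z$ has no non-zero holomorphic form of positive degree.

(b)\, The generator of $H^2(S_g,\R)$ does not lie in $F^1H^2(Z)$, and so not in its conjugate either. Indeed, the Penrose transform identifies $H^2(M,\C)\to H^2(Z,{\cal O})$ with the projection onto the self-dual harmonic forms [Hit80, ES93]. A non-zero real class of square zero has a non-zero self-dual part.

\vspace{1ex}

\noindent{\it Proof of (B)$\Rightarrow$(C).} Take $Y=Z\times\Proj^1$ and $k=2g$, with every $g_j$ equal to the second projection. Thus $w_j=w$. We regard $z$ as a $k\times k$ matrix by means of a real basis of $H^1(Z)$.

By Proposition \ref{Prop:filtration} and the K\"unneth formula, $H^3(X_z)$ is the direct sum of
$$R':=\langle\xi_1,\dots,\xi_k\rangle\oplus wH^1(Z)$$
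and a summand independent of $z$, compatibly with the filtration and the real structure. By (a), $F^2R'=\langle\eta_1,\dots,\eta_k\rangle$. Since $\bar\eta_j=\eta_j+2iw\alpha_j$, a combination $\sum c_j\bar\eta_j$ lies in $F^2R'$ exactly when $\sum c_j\alpha_j=0$. Therefore
$$d^3_{2,2}(X_z)=\mbox{constant}+\operatorname{corank}(\Re z).$$
Apply Lemma \ref{Lem:generic} to the smooth hypersurface where this corank is $1$. We get a point $z^0$ of it near which the Hodge numbers are constant and $\Sigma^{2,2}_l=\{\det\Re z=0\}$.

Choose $P,Q\in GL_k(\R)$ with $\Re z^0=P\operatorname{diag}(0,1,\dots,1)\,Q$. Adding zero functions $h_i$, we may assume $N=k-1$. Define the holomorphic map
$$z(t):=z^0+P\begin{pmatrix}c(t)&\big(h_i(t)\big)_i\\ \big(-\varepsilon_ih_i(t)\big)_i&0\end{pmatrix}Q,$$
whose off-diagonal blocks are a row and a column. Then $z(0)=z^0$ and
$$\det\Re z(t)=\det(PQ)\Big(\Re c+\sum\varepsilon_i(\Re h_i)^2\Big).$$
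The family $(X_{z(t)})$ has the required jump locus. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of (B)$\Rightarrow$(D).} Take $Y=Z\times\Proj^1\times\Proj^1$ and $k=2$, with $g_1,g_2$ the two projections to $\Proj^1$. Then $\dim X_z=9$.

The monomials in the $w_j,\chi_j,\xi_j$ form a basis of $H^\bullet(X_z)$ over $H^\bullet(Z)$. Let $R'$ be the submodule spanned by $\xi_1\xi_2$, $\xi_1w_2$, $w_1\xi_2$, $w_1w_2$, and let $R''$ be spanned by the other monomials. Both are real. By Proposition \ref{Prop:filtration} and the identity $w_j\eta_j=w_j\xi_j$, the filtration is the direct sum of its restrictions to $R'$ and $R''$. The contribution of $R''$ to $d^6_{4,3}$ is the corank of a matrix that is polynomial in $\Re z$, so it takes its minimum on a dense open set.

In the degree $6$ part of $R'$, fact (a) gives $F^4=\C\,\eta_1\eta_2$, while
$$\overline{F^3}=\C\,\bar\eta_1\bar\eta_2\oplus\bar\eta_1w_2H^1(Z)\oplus w_1\bar\eta_2H^1(Z)\oplus w_1w_2\,\overline{F^1H^2(Z)}.$$
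From $\eta_j=\bar\eta_j-2iw_j\alpha_j$ we get
$$\eta_1\eta_2\equiv-4\,w_1w_2\,\alpha_1\alpha_2\pmod{\overline{F^3}}.$$
Put $q(\Re z):=\int_{S_g}\alpha_1\wedge\alpha_2$. By (b), the contribution of $R'$ to $d^6_{4,3}$ is $1$ when $q(\Re z)=0$ and $0$ otherwise. Lemma \ref{Lem:generic} gives a point $z^0$, with $\Re z^0\neq0$ isotropic for $q$, near which the Hodge numbers are constant and $\Sigma^{4,3}_l=\{q(\Re z)=0\}$.

The real quadratic form $q$ has signature $(2g,2g)$. Choose an isotropic vector $e_0$ with $q(\Re z^0+se_0)=s$ for $s\in\R$. The orthogonal complement of $\langle\Re z^0,e_0\rangle$ has signature $(2g-1,2g-1)$, so it contains mutually orthogonal vectors $e_1,\dots,e_N$ with $q(e_i)=\varepsilon_i$. For
$$z(t):=z^0+c(t)\,e_0+\sum h_i(t)\,e_i,$$
the function $q(\Re z(t))$ is the left side of (\ref{eqn:normal}). The family $(X_{z(t)})$ proves (D). \hfill$\Box$

\section{The $\ddb$-property is not Zariski open}

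None of the manifolds $X_z$ is a $\ddb$-manifold, so (ii) of Theorem \ref{The:ddbar} needs another construction. We use flat torus bundles with hyperbolic monodromy, as in Nakamura's threefolds [Nak75], but over curves of genus two.

\subsection{Reduction to harmonic sections on a curve}

Let $E=\C/\Z[i]$ and $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Given a curve $C$ of genus two and a surjection $\chi:\pi_1(C)\to\Z$, put
$$X(C,\chi):=(\widetilde C\times E^2)/\pi_1(C),$$
where $\gamma$ acts on $E^2$ by $A^{\chi(\gamma)}$. Carried out on the universal curve, this construction gives a family of threefolds over the Teichm\"uller space ${\cal T}$. The mapping class group is transitive on surjections to $\Z$, so every pair $(C,\chi)$ occurs in this family.

Let $L$ be the real flat line bundle whose sections are the functions $u$ on $\widetilde C$ with $u\circ\gamma=\lambda^{\chi(\gamma)}u$. A section of $L^m$ is {\it harmonic} if $\ddb u=0$. The operator
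\begin{equation}\label{eqn:Laplace}
\ddb:C^\infty_{0,0}(C,L^m)\longrightarrow C^\infty_{1,1}(C,L^m)
\end{equation}
is elliptic of index $0$, and its transpose is the same operator for $L^{-m}$. So $L^m$ and $L^{-m}$ have equally many independent harmonic sections.

\begin{Lem}\label{Lem:reduction}
$X(C,\chi)$ is a $\ddb$-manifold if and only if neither $L$ nor $L^2$ has a non-zero harmonic section.
\end{Lem}

\noindent{\it Proof.} Let ${\cal B}$ be the double complex of the forms on $X=X(C,\chi)$ whose lifts are invariant under the translations of $E^2$. The Dolbeault cohomology of $E^2$ is represented by constant forms, and each $\Omega^p_X$ is the pullback of a vector bundle on $C$. Hence the Leray spectral sequence of $X\to C$ shows that ${\cal B}$ computes the Dolbeault cohomology of $X$. By conjugation it computes the $\partial$-cohomology too. A morphism of bounded double complexes with these two properties induces isomorphisms on $H_{BC}$ and $H_A$ [Ste21].

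Let $z_\pm$ be linear coordinates on $\C^2$, with real coefficients, that diagonalise $A$. The matrix $A$ multiplies each monomial in $dz_\pm,d\bar z_\pm$ by some $\lambda^m$ with $|m|\leq2$, and all these values of $m$ occur. So ${\cal B}$ is a direct sum of shifted copies of the five double complexes $C^\infty_{\bullet,\bullet}(C,L^m)$. The one with $m=0$ has the $\ddb$-property because $C$ is K\"ahler.

Let $m\neq0$. If (\ref{eqn:Laplace}) is bijective, the subcomplex generated by $C^\infty_{0,0}$ has zero Bott-Chern and Aeppli cohomology. The closed forms of types $(1,0)$ and $(0,1)$ form a complement with zero differentials. So $H_{BC}\to H_A$ is bijective.

Otherwise there is a real harmonic section $u\neq0$. As $L^m$ has no non-zero parallel section, $\partial u\neq0$. This closed $(1,0)$-form is non-zero in $H_{BC}$ and zero in $H_A$. \hfill$\Box$

\begin{Lem}\label{Lem:good}
For some $(C,\chi)$, neither $L$ nor $L^2$ has a non-zero harmonic section.
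\end{Lem}

\noindent{\it Proof.} Consider first the torus $T=\C/(\Z+ia\Z)$, with coordinate $x+iy$ and $\chi=[dx]$. Put $s=m\log\lambda$. The Fourier modes of the sections of $L^m$ are
$$\exp\big((s+2\pi ij)x+2\pi ily/a\big),\qquad j,l\in\Z.$$
For $m\neq0$, such a mode is harmonic only when $j=0$ and $|s|=2\pi|l|/a$. We fix $a>0$ with $2\pi/a>2\log\lambda$. Then $L$ and $L^2$ have no non-zero harmonic section on $T$.

Take two copies of $T$, with coordinate discs $\{|\zeta_1|<1\}$ and $\{|\zeta_2|<1\}$. Choose flat trivialisations of $L$ on the discs and metrics on $L$ for which they are unitary. Remove the discs $\{|\zeta_i|\leq\varepsilon\}$ and glue by $\zeta_1\zeta_2=\varepsilon$. This gives a curve $C_\varepsilon$ of genus two, with a surjective $\chi$ and with $L$ trivialised on the neck.

Suppose that, for some $m\in\{1,2\}$ and a sequence $\varepsilon\to0$, there are harmonic sections $u_\varepsilon$ of $L^m$ with $\max|u_\varepsilon|=1$. On the neck they are ordinary harmonic functions, so the maximum is attained outside the two open unit discs. A subsequence therefore converges on the two punctured tori to bounded harmonic sections that are not both zero. These extend across the punctures, which contradicts the choice of $T$. \hfill$\Box$

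\begin{Lem}\label{Lem:bad}
For some $(C,\chi)$, the space of harmonic sections of $L$ has dimension exactly one.
\end{Lem}

\noindent{\it Proof.} Let $S$ be a torus with an open disc removed. Let $\chi\in H^1(S,\Z)$ be the intersection number with a non-separating arc joining two boundary points, and define $L$ on $S$ as before.

For a Riemannian metric $h$ on $S$, consider $-\Delta_h$ on the sections of $L$ vanishing on $\partial S$. Write them as $u=\lambda^\varphi v$, where $d\varphi$ represents $\chi$ and $v$ is a function on $S$. We obtain a scalar elliptic operator with real smooth coefficients. By Krein-Rutman theory it has a real and simple {\it principal eigenvalue} $\mu(h)$, which depends continuously on $h$ and has an eigenfunction that is positive in the interior (see [Eva10, \S6.5.2] and [BNV94]).

\vspace{1ex}

$\bullet$ {\it A metric with $\mu>0$.} Let a neighbourhood of the arc be a flat rectangle $[0,R]\times[0,1]$ with its long sides on $\partial S$. Take $d\varphi$ supported in it, with $|d\varphi|\leq2/R$. Multiplying the eigenvalue equation by $\lambda^{-\varphi}v$ and integrating gives
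$$\mu\int_Sv^2=\int_S\big(|dv|^2-(\log\lambda)^2|d\varphi|^2v^2\big).$$
For large $R$ this is positive, by the Poincar\'e inequality on the segments $\{x\}\times[0,1]$.

\vspace{1ex}

$\bullet$ {\it A metric with $\mu<0$.} Take a simple closed curve on which $\chi=1$. Let a closed neighbourhood of it in the interior of $S$ be conformal to the annulus $\{\zeta\neq0\mid\Im\zeta\geq0\}/(\zeta\sim\lambda\zeta)$. On this annulus, $\Im\zeta$ is a harmonic section of $L$ that is positive inside and zero on the boundary.

If $\mu\geq0$, the eigenfunction $u$ is positive and superharmonic on the closed annulus. Then $u/\Im\zeta$ has an interior minimum $c$. The superharmonic section $u-c\Im\zeta\geq0$ has an interior zero, so it vanishes identically. This is false on the boundary of the annulus.

\vspace{1ex}

By continuity, some metric has $\mu=0$. For its conformal structure, the real harmonic sections vanishing on $\partial S$ are the multiples of a section $u$ that is positive in the interior. Let $C$ be the double of $S$. It is a curve of genus two with an antiholomorphic involution $\sigma$. We pull back $\chi$ and $L$ by the folding map $C\to S$. By Schwarz reflection, $u$ extends to a harmonic section on $C$.

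\vspace{1ex}

$\bullet$ {\it The holomorphic line bundle $L\otimes{\cal O}_C$, of degree zero, is not trivial.} Otherwise it has a nowhere vanishing holomorphic section $f$, unique up to a scalar. We may normalise it so that $\overline{f\circ\sigma}=f$. Then $\Im f$ vanishes on $\partial S$, so it is a multiple of $u$. This multiple is non-zero because $L$ has no parallel section. Changing sign, we may assume $\Im f>0$ in the interior of $S$.

Now $\arg f\in[0,\pi]$ is a single-valued harmonic function on $S$. It is identically $0$ or identically $\pi$ on the connected curve $\partial S$. So it has that value everywhere, a contradiction.

\vspace{1ex}

Thus $L$ has no non-zero holomorphic or antiholomorphic section. Hence $\partial$ embeds the complex harmonic sections into $H^0(C,K_C\otimes L)$, which has dimension $1$ by Riemann-Roch. \hfill$\Box$

\subsection{Proof of (ii) of Theorem \ref{The:ddbar}}

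Let $t_0\in{\cal T}$ be given by Lemma \ref{Lem:bad}. Let $u$ and $u^*$ be real generators of the harmonic sections of $L$ and $L^{-1}$ at $t_0$. Represent the nearby points of ${\cal T}$ by a smooth family of conformal structures on a fixed surface, with Hodge stars $\star_t$ on $1$-forms.

The operators $d\star_td$ on the real sections of $L$ form a smooth Fredholm family, with one-dimensional kernel and cokernel at $t_0$. The Lyapunov-Schmidt reduction gives a smooth real function $\delta$ near $t_0$ that vanishes exactly where the kernel is non-zero, and whose differential at $t_0$ is
$$\dot\delta=\int_Cu^*\,d\dot\star du=-\int_Cdu^*\wedge\dot\star du.$$
This is the first variation of the Dirichlet pairing. In the direction of a Beltrami differential $\nu$, it is a non-zero universal multiple of
$$\Re\int_C\nu\cdot(\partial u\otimes\partial u^*).$$
The twists by $L$ and $L^{-1}$ cancel, so $\partial u\otimes\partial u^*$ is a holomorphic quadratic differential. It is non-zero because neither section is parallel. Holomorphic quadratic differentials form the cotangent space of ${\cal T}$ [Hub06], so $d\delta\neq0$ at $t_0$. Hence $W=\{\delta=0\}$ is a smooth real hypersurface near $t_0$.

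By Lemma \ref{Lem:reduction}, $W\subset\Sigma_{\ddb}$. By Lemma \ref{Lem:good} and Proposition \ref{Prop:quadric}, $\Sigma_{\ddb}$ is a proper real analytic subset of the connected manifold ${\cal T}$, so it is nowhere dense. Remove from $W$ the proper complex analytic set where the Hodge numbers jump, and apply (i) of Lemma \ref{Lem:generic}. We get a point near which the Hodge numbers are constant and $\Sigma_{\ddb}$ is a smooth real analytic hypersurface.

A small transverse holomorphic disc through this point meets $\Sigma_{\ddb}$ in a real analytic arc. This arc is the real axis in a suitable coordinate $t$. Finally, the equality $\sum h^{p,q}_{\bar\partial}=\sum b_j$ holds when $\Im t\neq0$. Both sides are constant, so it holds on the whole disc. This is the degeneration at $E_1$. \hfill$\Box$

\section{Appendix}

Obstructions to mapping real analytic hypersurfaces into spheres and hyperquadrics were found by Forstneri\v c [For86] and Zaitsev [Zai08], among others. The following example uses the classical method of Segre varieties.

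\begin{Prop}
Let $G(x)=\Gamma(1+x)-1$. The germ $\Sigma=\{\Re w=G(\Re z)\}\subset(\C^2,0)$ is not of quadric type.
\end{Prop}

\noindent{\it Proof.} Suppose it is. Diagonalising a Hermitian form, we can write its equation as $\sum_{j=1}^N\varepsilon_j|h_j|^2=0$, with $N\geq1$ and with $h_1,\dots,h_N$ holomorphic and linearly independent on a bidisc. Complexifying this identity gives
$$\sum_j\varepsilon_j\,h_j(z,w)\,\overline{h_j(\bar\zeta,\bar\omega)}=0\qquad\mbox{whenever}\qquad w=2G\Big(\frac{z+\zeta}2\Big)-\omega.$$
So the $h_j$ are linearly dependent on the curve on the right for generic small $(\zeta,\omega)$. By continuity, their Wronskian along that curve vanishes for all small $(\zeta,\omega)$.

Along any graph $w=y(z)$, the Wronskian has the form $P(z,y;y',\dots,y^{(N-1)})$, where $P$ is a fixed polynomial in the derivatives with coefficients holomorphic in $(z,y)$. Fix $(z,w)$ near $0$ and let $\zeta$ vary, choosing $\omega$ so that the curve passes through $(z,w)$. By H\"older's theorem [H\"ol86], $\Gamma$ satisfies no algebraic differential equation. So the functions $\zeta\mapsto G^{(m)}((z+\zeta)/2)$, for $m\geq1$, are algebraically independent. It follows that $P=0$. The $h_j$ are therefore linearly dependent on every holomorphic graph in the bidisc.

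On the other hand, $\det\big(h_j(z_i,w_i)\big)$ is not identically zero. We can choose distinct $z_1,\dots,z_N$, and then arbitrarily small $w_1,\dots,w_N$, at which it does not vanish. The graph of the interpolating polynomial then lies in the bidisc, and the $h_j$ are independent on it. This is a contradiction. \hfill$\Box$

\vspace{3ex}

\noindent{\bf References.}

{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AK17] D. Angella, H. Kasuya --- {\it Cohomologies of Deformations of Solvmanifolds and Closedness of Some Properties} --- North-West. Eur. J. Math. {\bf 3} (2017), 75--105.

[Ang13] D. Angella --- {\it The Cohomologies of the Iwasawa Manifold and of Its Small Deformations} --- J. Geom. Anal. {\bf 23} (2013), 1355--1378.

[AT13] D. Angella, A. Tomassini --- {\it On the $\ddb$-Lemma and Bott-Chern Cohomology} --- Invent. Math. {\bf 192} (2013), 71--81.

[BNV94] H. Berestycki, L. Nirenberg, S.R.S. Varadhan --- {\it The Principal Eigenvalue and Maximum Principle for Second-Order Elliptic Operators in General Domains} --- Comm. Pure Appl. Math. {\bf 47} (1994), 47--92.

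[BS76] C. B\u anic\u a, O. St\u an\u a\c sil\u a --- {\it Algebraic Methods in the Global Theory of Complex Spaces} --- Wiley, 1976.

[DGMS75] P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245--274.

[DP04] J.-P. Demailly, M. P\u aun --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004), 1247--1274.

[ES93] M. Eastwood, M. Singer --- {\it The Fr\"ohlicher Spectral Sequence on a Twistor Space} --- J. Differential Geom. {\bf 38} (1993), 653--669.

[Eva10] L.C. Evans --- {\it Partial Differential Equations} --- 2nd edition, Amer. Math. Soc., 2010.

[For86] F. Forstneri\v c --- {\it Embedding Strictly Pseudoconvex Domains into Balls} --- Trans. Amer. Math. Soc. {\bf 295} (1986), 347--368.

[FOU15] A. Fino, A. Otal, L. Ugarte --- {\it Six-Dimensional Solvmanifolds with Holomorphically Trivial Canonical Bundle} --- Int. Math. Res. Not. (2015), 13757--13799.

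[Fri19] R. Friedman --- {\it The $\ddb$-Lemma for General Clemens Manifolds} --- Pure Appl. Math. Q. {\bf 15} (2019), 1001--1028.

[Hit80] N. Hitchin --- {\it Linear Field Equations on Self-Dual Spaces} --- Proc. Roy. Soc. London A {\bf 370} (1980), 173--191.

[H\"ol86] O. H\"older --- {\it Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen} --- Math. Ann. {\bf 28} (1886), 1--13.

[Hub06] J.H. Hubbard --- {\it Teichm\"uller Theory and Applications to Geometry, Topology, and Dynamics, Vol. 1} --- Matrix Editions, 2006.

[Nak75] I. Nakamura --- {\it Complex Parallelisable Manifolds and Their Small Deformations} --- J. Differential Geom. {\bf 10} (1975), 85--112.

[PSU21] D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Bott-Chern and Aeppli Cohomologies and Applications} --- J. Reine Angew. Math. {\bf 777} (2021), 157--194.

[RA26] {\it Real Analyticity of Bott-Chern Jump Loci} --- arXiv:2612.48828.

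[Sch07] M. Schweitzer --- {\it Autour de la cohomologie de Bott-Chern} --- arXiv:0709.3528.

[Ste21] J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. {\bf 104} (2021), 956--988.

[Voi02] C. Voisin --- {\it Hodge Theory and Complex Algebraic Geometry I} --- Cambridge University Press, 2002.

[Zai08] D. Zaitsev --- {\it Obstructions to Embeddability into Hyperquadrics and Explicit Examples} --- Math. Ann. {\bf 342} (2008), 695--726.
}

\end{document}
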